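\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\elead}{\mathsf{ELead}}

\begin{document}

\title{Winning from behind in a balls-in-bins process with feedback:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two bins compete for a stream of balls, and a bin holding $j$ balls attracts the next one with weight $j^p$, where $p>1/2$. Oliveira and Spencer proved that a bin starting with a fraction $\alpha<1/2$ of $t$ balls ends up permanently ahead with probability $\exp(c_p(\alpha)t+O(t^{2/3}))$. They also described its comeback by a differential equation.

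We give a short proof of the first result, with error $O(\ln t)$. The probability in question is essentially a Laplace transform times the value of a log-concave density at its mean, and Jensen's inequality bounds that value from below. The same change of measure gives the second result, with a necessary correction to its time scale.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a positive function $f$ on the positive integers. In the \emph{balls-in-bins process with feedback function $f$}, two bins holding $k$ and $l$ balls receive a new ball, which goes to bin $1$ with probability
\[
\frac{f(k)}{f(k)+f(l)}
\]
and to bin $2$ otherwise. This step is repeated forever. Drinea, Frieze and Mitzenmacher \cite{DFM} studied the case $f(j)=j^p$ as a model of competition. Khanin and Khanin \cite{KK} showed that for $p>1/2$ one of the bins is almost surely strictly ahead from some time on. We write $\elead$ for the event that bin $1$ is this \emph{eventual leader}. When there are $t$ balls at the start and the bins differ by order $\sqrt t$, the probability of $\elead$ has a Gaussian limit \cite{MOS,Oliveira}. For the typical evolution from a large initial state, see \cite{GG}.

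Oliveira and Spencer \cite{OS} considered a much larger handicap. Start from the state $[t,\alpha]=(\lceil\alpha t\rceil,t-\lceil\alpha t\rceil)$, with $\alpha<1/2$. They asked two questions.
\begin{enumerate}
\item \emph{How unlikely is $\elead$?}
\item \emph{By what route does bin $1$ recover when $\elead$ occurs?}
\end{enumerate}
Their answer to the first is the following theorem, with $C_\delta t^{2/3}$ where we have $\ln t+C_\delta$.

\begin{theorem}\label{thm:rate}
Let $f(j)=j^p$ with $p>1/2$. There is a smooth function $c_p$ on $(0,1/2)$, with $c_p<0$ and $c_p'>0$, that has the following property. For every $\delta>0$ there are $C_\delta$ and $T_\delta$ such that, for all $\alpha\in(\delta,1/2-\delta)$ and $t\ge T_\delta$,
\[
c_p(\alpha)t-\ln t-C_\delta\;\le\;\ln\Pb_{[t,\alpha]}(\elead)\;\le\;c_p(\alpha)t+C_\delta .
\]
In particular, $t^{-1}\ln\Pb_{[t,\alpha]}(\elead)\to c_p(\alpha)$ for each $\alpha\in(0,1/2)$.
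\end{theorem}

For the second question, let $\hat\alpha_t(s)$ be the fraction of the balls that are in bin $1$ after $\lceil st\rceil$ steps. As in \cite{OS}, define
\[
g_p(\alpha)=-\alpha+\frac{\alpha^pe^{c_p'(\alpha)}}{\alpha^pe^{c_p'(\alpha)}+(1-\alpha)^p},
\]
and let $A$ be the solution of $A'=g_p(A)$ with $A(0)=\alpha$.

\begin{theorem}\label{thm:path}
Let $f(j)=j^p$ with $p>1/2$, and let $\alpha\in(0,1/2)$.
\begin{enumerate}
\item[(i)] We have $g_p>0$ on $(0,1/2)$. The solution $A$ exists on all of $[0,\infty)$ and increases strictly to $1/2$.
\item[(ii)] For every $K>0$ there are $C,\kappa>0$ such that, for all large $t$ and all $\varepsilon>0$,
\[
\Pb_{[t,\alpha]}\Big(\sup_{0\le s\le K}\big|\hat\alpha_t(s)-A(\ln(1+s))\big|>\varepsilon\;\Big|\;\elead\Big)\le Ct\,e^{-\kappa\varepsilon^2t}.
\]
\end{enumerate}
\end{theorem}

Taking $\varepsilon=t^{-1/3}$ gives the bound $e^{-\Omega(t^{1/3})}$ of \cite[Theorem 3]{OS}. The statement printed there needs two corrections. Its hypothesis $0<p<1/2$ is a misprint for $p>1/2$. It also has $A(s)$ in place of $A(\ln(1+s))$, and in that form it is false (Remark~\ref{rem:clock}). Part (i) confirms the conjecture in \cite{OS} that $A$ does not reach $1/2$ in finite time.

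We derive Theorem~\ref{thm:rate} from an inequality that involves no asymptotics and holds for general feedback.

\begin{theorem}\label{thm:general}
Let $f$ be nondecreasing with $\sum_jf(j)^{-2}<\infty$, and let $1\le x<y$ be integers. Put
\[
M(\theta)=\prod_{x\le j<y}\Big(1+\frac{\theta}{f(j)}\Big)^{-1}\prod_{j\ge y}\Big(1-\frac{\theta^2}{f(j)^2}\Big)^{-1},
\qquad M_*=\inf_{0<\theta<f(y)}M(\theta).
\]
Then
\[
\frac{M_*}{5(y-x+2)}\;\le\;\Pb_{(x,y)}(\elead)\;\le\;M_* .
\]
\end{theorem}

A word on methods and their origins. Rubin's exponential embedding \cite{Davis} turns $\elead$ into the event that a signed sum $S$ of exponential variables is positive. This reduction, the upper bound by the Laplace transform $M$, and the variational formula for $c_p$ all come from \cite{OS}, which contains the only earlier proof known to us.

The difficulty is the lower bound. In \cite{OS} it comes from comparing $M$ at three points near its minimizer. The classical route to a polynomial correction is Cram\'er's tilting combined with a refined central limit theorem \cite{BR}; see \cite{Theo,ZZ} for other reversals of Chernoff's bound. We tilt too, but then subtract one more exponential variable from $\theta S$. The probability we want becomes $M(\theta)$ times the value at $0$ of a log-concave density. We choose $\theta$ to center that density, and \emph{the centering equation itself bounds the variance}. So the lower bound needs no limit theorem, no expansion, and no information about where $\theta$ lies. This $\theta$ is the saddle point of $M(\theta)/\theta$, familiar from numerical approximation of tails \cite{Helstrom}. The estimate we use for log-concave densities is a standard one (compare \cite{BM}), and we include its short proof.

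Under the tilt, the process is again an urn, with weights $f+\theta$ and $f-\theta$. Theorem~\ref{thm:path} then follows from a single martingale. This replaces the conditioned transition estimates, the binomial lemma and the induction over time blocks in \cite{OS}. No result of \cite{OS} is assumed.

Section~\ref{sec:prelim} collects standard facts and Section~\ref{sec:embed} sets up the embedding. Theorems~\ref{thm:general} and~\ref{thm:rate} are proved in Section~\ref{sec:rate}, and Theorem~\ref{thm:path} in Section~\ref{sec:path}. Section~\ref{sec:open} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\emph{Balls-in-bins.} The state after $m$ steps is $(I_1(m),I_2(m))$. A subscript on $\Pb$ gives the initial state, and we omit it when it is clear.

\medskip\noindent
\emph{Exponential random variables.} An exponential variable $X$ of rate $r$ has mean $1/r$ and variance $1/r^2$. For $z<r$ we have $\Ex e^{zX}=(1-z/r)^{-1}$, and reweighting the law of $X$ by $e^{zX}$ changes its rate to $r-z$.

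\medskip\noindent
\emph{Martingales.} If $(N_m)$ is a martingale with $N_0=0$ and increments bounded by $L$ in absolute value, the Hoeffding--Azuma inequality \cite{Hoeffding} states that $\Pb(\max_{m\le n}|N_m|\ge r)\le2e^{-r^2/(2L^2n)}$ for $r>0$.

\medskip\noindent
\emph{Log-concave densities.} A density $q$ on $\R$ is log-concave if $\ln q$ is concave, with the value $-\infty$ allowed. Convolutions of log-concave densities are log-concave \cite{Prekopa}. Hence a finite signed sum of independent exponential variables has a log-concave density.

\begin{lemma}\label{lem:jensen}
If $U$ has mean $0$, variance $\sigma^2$ and an everywhere positive log-concave density $q$, then $q(0)\ge1/(5\sigma)$.
\end{lemma}

\begin{proof}
By concavity, $q(u)\le q(0)e^{ku}$ for some $k\in\R$ and all $u$. Let $\varphi$ be the $N(0,\sigma^2)$ density. Since $\Ex[\varphi(U)/q(U)]=1$, Jensen's inequality gives
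\[
q(0)\ge\Ex\big[\varphi(U)e^{-kU}\big]\ge\exp\big(\Ex\ln\varphi(U)-k\,\Ex U\big)=\frac1{\sigma\sqrt{2\pi e}}>\frac1{5\sigma}.\qedhere
\]
\end{proof}

\section{The exponential embedding}\label{sec:embed}

In this section $f$, $x$ and $y$ are as in Theorem~\ref{thm:general}.

\subsection{Clocks and tilted clocks}

Let $X_j$ ($j\ge x$) and $Y_j$ ($j\ge y$) be independent exponential variables. In continuous time, let bin $1$ start at $x$ and wait a time $X_j$ to pass from $j$ to $j+1$ balls. Let bin $2$ start at $y$ and use the $Y_j$ in the same way. List the arrivals chronologically, up to their first accumulation point if there is one. By lack of memory, the result is a Markov chain that moves from $(k,l)$ to $(k+1,l)$ or to $(k,l+1)$, with probabilities proportional to the rates of $X_k$ and $Y_l$ \cite{Davis}. Under $\Pb$ we give both $X_j$ and $Y_j$ the rate $f(j)$, so the chain is the balls-in-bins process.

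For $n>y$ and $0<\theta<f(y)$, put
\[
S_n=\sum_{y\le j<n}Y_j-\sum_{x\le j<n}X_j,\qquad M_n(\theta)=\Ex e^{\theta S_n}.
\]
Thus $S_n>0$ means that bin $1$ is the first to hold $n$ balls. By independence,
\begin{equation}\label{eq:Mn}
M_n(\theta)=M(\theta)\prod_{j\ge n}\Big(1-\frac{\theta^2}{f(j)^2}\Big)\le M(\theta).
\end{equation}
Define the tilted measure $\Qb=\Qb_{n,\theta}$ by $d\Qb=e^{\theta S_n}\,d\Pb/M_n(\theta)$. Under $\Qb$ the clocks are still independent. For $j<n$, the rate of $X_j$ is now $f(j)+\theta$ and that of $Y_j$ is $f(j)-\theta$. For every event $B$,
\begin{equation}\label{eq:change}
\Pb(B\cap\{S_n>0\})=M_n(\theta)\,\Ex_\Qb\big[e^{-\theta S_n};B\cap\{S_n>0\}\big]\le M(\theta)\,\Qb(B).
\end{equation}

\subsection{Eventual leadership as a limit}

The following fact is well known \cite{KK,Oliveira}.

\begin{lemma}\label{lem:limit}
The indicator of $\{S_n>0\}$ converges $\Pb$-almost surely to that of $\elead$.
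\end{lemma}

\begin{proof}
The increments $Y_n-X_n$ are independent and centered, and $\sum_n\Ex(X_n^2+Y_n^2)<\infty$. So almost surely $S_n$ has a finite limit $S$, and $X_n,Y_n\to0$. The limit is $Y_y$ plus an independent variable, so $S\ne0$ almost surely. If $S>0$, then $S_n-X_n>0$ for all large $n$. This says that bin $1$ reaches $n+1$ before bin $2$ reaches $n$, for all large $n$, so $\elead$ holds. If $S<0$, the same argument makes bin $2$ the eventual leader.
\end{proof}

\section{The price of winning from behind}\label{sec:rate}

\subsection{Proof of Theorem~\ref{thm:general}}

The upper bound follows from \eqref{eq:change}, with $B$ the sure event, and Lemma~\ref{lem:limit}.

For the lower bound, fix $n>y$ and write $d=y-x$. Under $\Qb_{n,\theta}$, let $\xi$ be a further independent exponential variable of rate $1$, and put
\[
U=\theta S_n-\xi .
\]
This is a signed sum of independent exponential variables. Its density
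\begin{equation}\label{eq:density}
q(u)=\Ex_\Qb\big[e^{u-\theta S_n};\,\theta S_n>u\big]=\frac{e^u\,\Pb(\theta S_n>u)}{M_n(\theta)}
\end{equation}
is therefore log-concave, and it is positive everywhere.

Under $\Qb$, the variables $\theta Y_j$ and $\theta X_j$ have means $\mu_j=\theta/(f(j)-\theta)$ and $\nu_j=\theta/(f(j)+\theta)<1$, and variances $\mu_j^2$ and $\nu_j^2$. For $j\ge y$ put $w_j=\mu_j-\nu_j>0$. Then $w_j=2\mu_j\nu_j$, so $\mu_j^2+\nu_j^2=w_j+w_j^2$. Hence
\[
\Ex_\Qb U=\sum_{y\le j<n}w_j-\sum_{x\le j<y}\nu_j-1,\qquad
\Var_\Qb U=\sum_{y\le j<n}(w_j+w_j^2)+\sum_{x\le j<y}\nu_j^2+1 .
\]
The mean is continuous in $\theta$. It tends to $-1$ as $\theta\downarrow0$ and to $+\infty$ as $\theta\uparrow f(y)$. Choose $\theta$ so that it vanishes. Then $\sum w_j\le d+1$, and so
\[
\Var_\Qb U\le(d+1)+(d+1)^2+d+1<(d+2)^2 .
\]
By \eqref{eq:density}, Lemma~\ref{lem:jensen} and \eqref{eq:Mn},
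\[
\Pb(S_n>0)=M_n(\theta)\,q(0)\ge\frac{M_n(\theta)}{5(d+2)}\ge\frac{M_*}{5(d+2)}\prod_{j\ge n}\Big(1-\frac{f(y)^2}{f(j)^2}\Big).
\]
As $n\to\infty$ the product tends to $1$, and the left side tends to $\Pb(\elead)$ by Lemma~\ref{lem:limit}.\qed

\subsection{The rate function}\label{sub:rate}

From now on $f(j)=j^p$ with $p>1/2$. For $a,b>0$ and $0\le\lambda<b^p$, define
\[
\Phi(a,b,\lambda)=-\int_a^b\ln\Big(1+\frac{\lambda}{u^p}\Big)du-\int_b^\infty\ln\Big(1-\frac{\lambda^2}{u^{2p}}\Big)du .
\]
The last integrand and each of its $\lambda$-derivatives are $O(u^{-2p})$, locally uniformly in the parameters. So $\Phi$ is smooth, and
\begin{equation}\label{eq:H}
H(a,b,\lambda):=\partial_\lambda\Phi=\int_b^\infty\frac{2\lambda\,du}{u^{2p}-\lambda^2}-\int_a^b\frac{du}{u^p+\lambda}.
\end{equation}
If $a<b$, then $\partial_\lambda H>0$, $H<0$ at $\lambda=0$, and $H\to+\infty$ as $\lambda\uparrow b^p$. Thus for $\alpha\in(0,1/2)$ the function $H(\alpha,1-\alpha,\cdot)$ has a unique zero $\lambda_*=\lambda_*(\alpha)>0$. It is smooth in $\alpha$ by the implicit function theorem. Define
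\[
c_p(\alpha)=\min_\lambda\Phi(\alpha,1-\alpha,\lambda)=\Phi(\alpha,1-\alpha,\lambda_*).
\]
Then $c_p$ is smooth, and $c_p(\alpha)<\Phi(\alpha,1-\alpha,0)=0$. Since $\partial_\lambda\Phi$ vanishes at $\lambda_*$,
\begin{equation}\label{eq:cprime}
c_p'(\alpha)=\partial_a\Phi-\partial_b\Phi=\ln\Big(1+\frac{\lambda_*}{\alpha^p}\Big)-\ln\Big(1-\frac{\lambda_*}{(1-\alpha)^p}\Big)>0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rate}}

Let $\alpha\in(\delta,1/2-\delta)$ and $(x,y)=[t,\alpha]$, with $t$ large in terms of $\delta$, so that $x<y$. For $0<\theta<y^p$, both $\ln(1+\theta/u^p)$ and $-\ln(1-\theta^2/u^{2p})$ are positive and decreasing in $u$. The sum of such a function over consecutive integers exceeds the corresponding integral by an amount between $0$ and the first term. Hence
\begin{equation}\label{eq:sum}
-\ln\Big(1+\frac\theta{x^p}\Big)\le\ln M(\theta)-t\,\Phi\Big(\frac xt,\frac yt,\frac\theta{t^p}\Big)\le-\ln\Big(1-\frac{\theta^2}{y^{2p}}\Big).
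\end{equation}

For every such $\theta$ we have $\theta/x^p\le\delta^{-p}$ and $\Phi(x/t,y/t,\theta/t^p)\ge c_p(x/t)\ge c_p(\alpha)$. Also $y-x+2\le t$. So Theorem~\ref{thm:general} gives
\begin{equation}\label{eq:lower}
\Pb_{[t,\alpha]}(\elead)\ge\frac{M_*}{5t}\ge\frac{e^{c_p(\alpha)t}}{5(1+\delta^{-p})\,t}.
\end{equation}

Now take $\theta=t^p\lambda_*(\alpha)$. The point $(x/t,y/t,\theta/t^p)$ is within $O(1/t)$ of $(\alpha,1-\alpha,\lambda_*(\alpha))$, which stays in a compact subset of the domain of $\Phi$. So, uniformly in $\alpha$, the ratio $\theta/y^p$ is bounded away from $1$ and $\Phi(x/t,y/t,\theta/t^p)=c_p(\alpha)+O(1/t)$. Theorem~\ref{thm:general} and \eqref{eq:sum} give
\begin{equation}\label{eq:upper}
\Pb_{[t,\alpha]}(\elead)\le M(t^p\lambda_*(\alpha))\le e^{c_p(\alpha)t+C_\delta}.
\end{equation}
The required properties of $c_p$ were established in Section~\ref{sub:rate}.\qed

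\section{The route of the comeback}\label{sec:path}

Fix $\alpha\in(0,1/2)$ and write $\lambda=\lambda_*(\alpha)$. From \eqref{eq:cprime} and \eqref{eq:H} we get
\begin{equation}\label{eq:g}
\alpha+g_p(\alpha)=\frac{\alpha^p+\lambda_*(\alpha)}{\alpha^p+(1-\alpha)^p},\qquad
\partial_aH=\frac1{a^p+\lambda},\qquad\partial_bH=-\frac1{b^p-\lambda}.
\end{equation}
We show that $H$ is conserved by the mean motion of the tilted urn, and nearly conserved by the urn itself.

\subsection{Proof of Theorem~\ref{thm:path}(i)}

Let $(a(s),b(s))$ start at $(\alpha,1-\alpha)$ and solve
\[
a'=\frac{a^p+\lambda}{a^p+b^p},\qquad b'=\frac{b^p-\lambda}{a^p+b^p}.
\]
The right sides are positive and add up to $1$. So the solution exists for all $s\ge0$, and $a+b=1+s$. By \eqref{eq:g}, $H(a,b,\lambda)$ is constant along it, and hence equals $0$. This forces $a<b$, because \eqref{eq:H} is positive when $a\ge b$. Thus $\beta(s)=a(s)/(1+s)$ stays in $(0,1/2)$.

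The scaling relation $H(ka,kb,k^p\lambda)=k^{1-p}H(a,b,\lambda)$, with $k=1/(1+s)$, now gives
\begin{equation}\label{eq:explicit}
\lambda_*(\beta(s))=\frac{\lambda_*(\alpha)}{(1+s)^p}.
\end{equation}
By the first identity in \eqref{eq:g}, applied at $\beta$, it follows that $a'=\beta+g_p(\beta)$. Equivalently, $(1+s)\beta'=g_p(\beta)$. Therefore $A$ exists for all time, and
\[
\beta(s)=A(\ln(1+s)).
\]
Differentiating \eqref{eq:explicit} at $s=0$ gives $\lambda_*'(\alpha)g_p(\alpha)=-p\lambda_*(\alpha)$. Since $\lambda_*'=-(\partial_aH-\partial_bH)/\partial_\lambda H<0$, we get $g_p(\alpha)>0$, and $\alpha$ was arbitrary. So $A$ increases strictly. Its limit is $1/2$, because $\lambda_*(\beta(s))\to0$ while $\lambda_*$ is continuous and positive on $(0,1/2)$.\qed

\subsection{Proof of Theorem~\ref{thm:path}(ii)}

Constants here may depend on $p$, $\alpha$ and $K$. Put $(x,y)=[t,\alpha]$, $\theta=t^p\lambda$ and $m_0=\lceil Kt\rceil$. Let $B$ be the event that $\sup_{s\le K}|\hat\alpha_t(s)-\beta(s)|>\varepsilon$. It depends only on the first $m_0$ steps. For $n>t+m_0$, under $\Qb_{n,\theta}$ these steps go from $(k,l)$ to $(k+1,l)$ or $(k,l+1)$ with probabilities proportional to $k^p+\theta$ and $l^p-\theta$. In particular $\Qb(B)$ does not depend on $n$. Letting $n\to\infty$ in \eqref{eq:change} and using \eqref{eq:lower} and \eqref{eq:upper}, we obtain
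\begin{equation}\label{eq:cond}
\Pb(B\mid\elead)\le\frac{M(\theta)}{\Pb(\elead)}\,\Qb(B)\le C_1t\,\Qb(B).
\end{equation}

The transition probabilities show that
\[
N_m=\sum_{x\le j<I_1(m)}\frac{t^p}{j^p+\theta}-\sum_{y\le j<I_2(m)}\frac{t^p}{j^p-\theta}\qquad(0\le m\le m_0)
\]
is a $\Qb$-martingale with $N_0=0$. Its increments are $O(1)$, since $\lambda<(1-\alpha)^p$. On the other hand, \eqref{eq:g} and $H(\alpha,1-\alpha,\lambda)=0$ give
\[
H(a,b,\lambda)=\int_\alpha^a\frac{du}{u^p+\lambda}-\int_{1-\alpha}^b\frac{du}{u^p-\lambda}.
\]
The integrands are monotone and bounded on the relevant ranges, so comparing sums with integrals yields
\[
N_m=t\,H\big(I_1(m)/t,\,I_2(m)/t,\,\lambda\big)+O(1).
\]

The points $(I_1(m)/t,I_2(m)/t)$ and $(a(m/t),b(m/t))$ both lie on the line $a+b=1+m/t$, and $H$ vanishes at the second. On the segment between them, the derivative of $H$ in the direction $(1,-1)$ is $\partial_aH-\partial_bH\ge1/((K+2)^p+1)$. Hence
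\[
|I_1(m)/t-a(m/t)|=O\big((|N_m|+1)/t\big).
\]
Divide by $1+m/t$. As $|\beta'|\le1$, rounding $st$ up to an integer moves $\beta$ by at most $1/t$, so
\[
\sup_{0\le s\le K}|\hat\alpha_t(s)-\beta(s)|\le\frac{C_2}t\Big(1+\max_{m\le m_0}|N_m|\Big).
\]
If $\varepsilon\ge2C_2/t$, then $B$ implies $\max_m|N_m|\ge\varepsilon t/(2C_2)$. The Hoeffding--Azuma inequality gives $\Qb(B)\le2e^{-\kappa\varepsilon^2t}$, and \eqref{eq:cond} finishes the proof. For smaller $\varepsilon$ the claimed bound exceeds $1$ once $t$ is large.\qed

\begin{remark}\label{rem:clock}
Since $A$ is strictly increasing, $A(\ln(1+s))<A(s)$ for $s>0$. So Theorem~\ref{thm:path} shows that the conditioned process does not follow $A(s)$. The reason for the logarithm is that the differential equation advances by about $\eta$ when the number of balls is \emph{multiplied} by $1+\eta$. For example, when $p=1$ we have $H=\ln\frac{a+\lambda}{b-\lambda}$, so $\lambda_*(\alpha)=g_1(\alpha)=1/2-\alpha$ and $A(\ln(1+s))=(\alpha+s/2)/(1+s)$. The new balls split evenly, as one expects of a P\'olya urn whose limiting fraction is forced to be near $1/2$.
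\end{remark}

\section{Open problems}\label{sec:open}

The two bounds on the probability in Theorem~\ref{thm:rate} differ by a factor of order $t$. By analogy with \cite{BR} we expect the true order to be $t^{-1/2}e^{c_p(\alpha)t}$, but we have not pursued this.

Theorem~\ref{thm:general} covers general feedback functions, but only two bins. With more bins, eventual leadership is described by several simultaneous inequalities between sums of clocks. It would be interesting to have an equally explicit bound in that setting.

\end{document}
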